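# A short proof of the Chen–Keen existence theorem for maps with a polar asymptotic value

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the family $f_\lambda(z)=\lambda/(1-e^{-2z})$, Chen and Keen showed that there are components of attracting parameters with prescribed unipolar, regular or hybrid kneading sequence and prescribed virtual center. We prove the three cases by one elementary argument, using a Lipschitz bound, an explicit inverse branch and Rouché's theorem. We also show that two stronger readings of the original statement are false.

## 1. Introduction

Let
$$f_\lambda(z)=\frac{\lambda}{1-e^{-2z}},\qquad \lambda\in\mathbb C^*.$$
This map has no critical points and has two asymptotic values, $\lambda$ and the pole $0$. Chen and Keen [CK] label each component of parameters with an attracting cycle of period $n\ge2$ by a kneading sequence. Their allowable sequences have the form
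$$S=*\,k_1\cdots k_l\;a_10\,a_20\cdots a_m0,\qquad n=l+2m+1,$$
with integer entries, not all zero, and with $k_l\neq0$ if $l\ge1$. The sequence is *unipolar* if $l=0$, *regular* if $m=0$, and *hybrid* otherwise. Their main result is the following; the terms are recalled in §2.

**Theorem D** [CK].

1. *Every unipolar sequence is the kneading sequence of a component. This component is unbounded in the left half-plane, and the multiplier tends to $0$ along a curve in it on which $\operatorname{Re}\lambda\to-\infty$.*
2. *If $\lambda_0$ is a virtual cycle parameter with address $k_1\cdots k_l$, then there is a component with regular sequence $*k_1\cdots k_l$ and virtual center $\lambda_0$.*
3. *For the same $\lambda_0$ and every hybrid sequence $*k_1\cdots k_l\,a_10\cdots a_m0$, there is a component with this sequence and virtual center $\lambda_0$.*

Two points of wording need comment. In (2) and (3) the parameter $\lambda_0$ is given, as it is in the restatements in [CK, §§6.2–6.3]. In (1) the limit is taken along a curve, as in the definition of a virtual center in [CK, §5.3]. The original wording can also be read as saying that every word is the address of some $\lambda_0$, and that the limit in (1) is unrestricted. We show in §5 that both of these readings are false.

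**Previous proofs.** The proof in [CK] treats the three cases separately. For (1), it follows the orbit of $\lambda$ forward, compares it with a tower of exponentials, and selects parameters through a sequence of strips. It then estimates a product of derivatives and applies the Koebe and Schwarz theorems. Case (2) is left to the reader as similar, and (3) is outlined as a combination of the other two.

Apart from the labelling, case (2) also follows from the Accessibility Theorem of Astorg, Benini and Fagella [ABF1, Theorem B]; see [FK, CK0] for earlier work. That theorem holds for all natural families of finite type, but concerns virtual cycles of minimal length, so it does not give (1) or (3). Renormalization and transversality at virtual cycle parameters are studied in [ABF2] and [CJK]. I know of no other proof of (1) or (3). None of these results is used below.

**What is new.** The simplification comes from three observations.

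* We regard $\infty$ as a virtual cycle parameter of order $0$ and use $\zeta=f_\lambda^l(\lambda)$ as the unknown. The three cases become one fixed point equation, and no transversality is needed.
* We construct the orbit backward. Errors then shrink at each step, so no strips or estimates on towers are needed.
* The Riccati equation for $f_\lambda$ bounds the derivative by a polynomial in the value. This replaces both the derivative asymptotics and Koebe's theorem.

The plan of sending the singular value far along the positive axis by pulling back, and then trapping a half-plane, comes from the exponential family [DFJ, S, RS]. So does the use of a half-integer as the last symbol.

The construction is §3. Section 4 checks the labelling conventions, so that no lemma of [CK] is needed.

## 2. Definitions and statement

We write $f=f_\lambda$ when the parameter is clear, and $\operatorname{Log}$ for the principal logarithm. The map $f$ is a universal covering $\mathbb C\to\widehat{\mathbb C}\setminus\{0,\lambda\}$, and
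$$f(z)=w\iff e^{-2z}=1-\lambda/w,\qquad\qquad f'=2f\,(1-f/\lambda).\tag{1}$$

**Components.** By Fatou's theorem, the immediate basin of an attracting cycle contains a singular value [B, §4.3]. Since $0$ is a pole, $f$ has at most one attracting cycle, and its immediate basin contains $\lambda$. Let $\rho(\lambda)$ be the multiplier. Number the components of the immediate basin cyclically as $A_1,\dots,A_n=A_0$, with $\lambda\in A_1$.

A *component of period $n$* is a connected component $\Omega$ of the open set of parameters with an attracting cycle of exact period $n$. A point of $\partial\Omega\subset\widehat{\mathbb C}$ is a *virtual center* of $\Omega$ if it is the limit of a curve in $\Omega$ along which $\rho\to0$.

**Addresses.** A point $p$ is a *prepole of order $l$* if $f^l(p)=\infty$. In [CK, §3.1], each nonzero prepole of order $l\geq 1$ receives an *address* $k_1\cdots k_l$. As in [CK, §5.3], a prepole keeps its address when it is followed holomorphically in $\lambda$. The proof uses nothing else about addresses.

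A *virtual cycle parameter of order $l\ge1$* is a $\lambda_0\in\mathbb C^*$ with $f_{\lambda_0}^l(\lambda_0)=\infty$. Its address is that of the prepole $\lambda_0$ of $f_{\lambda_0}$. We call $\infty$ both the prepole and the virtual cycle parameter of order $0$, and give it the empty address.

**Kneading sequences.** A *list of heights* is a list $h_1,\dots,h_m$, possibly empty, with
$$h_1,\dots,h_{m-1}\in\mathbb Z,\qquad h_m\in\mathbb Z+\tfrac12 .$$
Suppose $f$ has an attracting cycle of period $n=l+2m+1\ge 2$. Pull a ray $[t,\infty)\subset A_0$ back around the cycle to get a curve $\gamma$ in $A_1$ with $f^{n-1}(\gamma(s))=s$. Let $p$ be a prepole of order $l$. We say that $f$ has *kneading data* $(p;h_1,\dots,h_m)$ if, as $s\to+\infty$,
$$\gamma(s)\to p,\qquad f^{l+2j-2}(\gamma(s))\to-\infty+\pi i h_j,\qquad f^{l+2j-1}(\gamma(s))\to0\qquad(1\le j\le m).\tag{2}$$
The middle limit means that the real part tends to $-\infty$ and the imaginary part to $\pi h_j$.

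The kneading sequence of [CK, §§3.2, 4.1] is the index of the preimage of a right half-plane that contains the tail of $\gamma$. When (2) holds, this index is $*k_1\cdots k_l\,a_10\cdots a_m0$, where $k_1\cdots k_l$ is the address of $p$, and
$$h_j=a_j\quad(j<m),\qquad h_m=a_m\pm\tfrac12 .$$
The sign is a matter of convention, and we realize both signs (see §4).

Theorem D therefore consists of the cases $l=0$, $m=0$ and $l,m\ge1$ of the following statement.

**Theorem.** *Let $\lambda_0$ be a virtual cycle parameter of order $l\ge0$, let $h_1,\dots,h_m$ be a list of heights, and suppose $n=l+2m+1\ge2$. Then there are a component $\Omega$ of period $n$ and a curve $\lambda:[T,\infty)\to\Omega$ with the following properties.*

* **(a)** *$\lambda(t)\to\lambda_0$ and $|\rho(\lambda(t))|\le t^{4n}e^{-t}$. Thus $\lambda_0$ is a virtual center of $\Omega$.*
* **(b)** *If $l=0$, then $\lambda(t)\to-\infty+\pi ih_1$.*
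* **(c)** *$f_{\lambda(t)}$ has kneading data $(p;h_1,\dots,h_m)$, where $p$ is the holomorphic continuation of the prepole $\lambda_0$ of $f_{\lambda_0}$, or $p=\infty$ if $l=0$.*

## 3. Proof

The first lemma says that an orbit which ends far to the right produces an attracting cycle.

**Lemma 1.** *Let $n\ge2$, $t\ge9$ and $\varepsilon:=t^{4n}e^{-t}<1$. Suppose that $|\lambda|\ge1/t$ and that the points $w_j=f^j(\lambda)$ satisfy*
$$|w_j|\le t/2\quad(0\le j\le n-2),\qquad w_{n-1}=t .$$
*Then $f$ has an attracting cycle of exact period $n$ with $|\rho|\le\varepsilon$, and $A_0$ contains $H=\{\operatorname{Re}z>t/2\}$.*

*Proof.* Put $K=t^4$. By (1), $|f'|\le4t(1+2t^2)\le K$ wherever $|f|\le2t$. On a segment of length at most $1/K$ that starts at a point where $|f|\le t$, the modulus $|f|$ therefore cannot reach $2t$. Hence
$$|z-w_j|\le 1/K\ \Longrightarrow\ |f(z)-w_{j+1}|\le K|z-w_j|\qquad(0\le j\le n-2).$$
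For $z\in H$ we have $|f(z)-\lambda|=|\lambda|/|e^{2z}-1|\le Ke^{-t}$. Since $K^ne^{-t}=\varepsilon<1$, induction gives
$$|f^{j}(z)-w_{j-1}|\le K^{j}e^{-t}\le\varepsilon\qquad(z\in H,\ 1\le j\le n).\tag{3}$$

In particular $|f^n-t|\le\varepsilon$ on $H$. By Cauchy's estimate, $|(f^n)'|\le\varepsilon$ on the disc $|z-t|\le1$. So $f^n$ is a contraction of this disc, and its fixed point $z_0$ attracts all of $H$. By (3), $|f^j(z_0)|\le t/2+1<|z_0|$ for $0<j<n$, so the period is exactly $n$. Finally, $f(H)$ is a punctured neighbourhood of $\lambda$, so $f(H)\subset A_1$ and $H\subset A_0$. ∎

The second lemma constructs the part of the orbit that alternates between $-\infty$ and $0$. For large $s$ put
$$r_{m+1}(s)=s,\qquad r_j=\tfrac12\log(2r_{j+1}),\qquad c_j=-r_j+\pi ih_j\qquad(1\le j\le m).$$
Each $r_j$ increases to $\infty$ with $s$, and $r_j=o(r_{j+1})$.

**Lemma 2.** *For large $s$ and $0<|\lambda|<2r_1(s)$, there are points $u_1,\dots,u_{m+1}$, continuous in $(\lambda,s)$ and holomorphic in $\lambda$, such that $u_{m+1}=s$ and*
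$$f_\lambda^2(u_j)=u_{j+1},\qquad u_j=c_j(s)+o(1),\qquad f_\lambda(u_j)=o(1)\qquad(1\le j\le m).$$
*The error terms tend to $0$ as $s\to\infty$, uniformly in $\lambda$.*

*Proof.* Suppose that $w=u_{j+1}$ has been constructed. We have $e^{-2c_m}=-2s$, and $e^{-2c_j}=2r_{j+1}$ for $j<m$. In either case
$$-2w=e^{-2c_j}(1+o(1)).$$
Also $|w|\sim r_{j+1}$, so $\lambda/w\to0$. Put
$$v=-\tfrac12\operatorname{Log}(1-\lambda/w)=\frac{\lambda}{2w}(1+o(1)).$$
Then $v\to0$, and $1-\lambda/v=-2w(1+o(1))=e^{-2c_j}(1+o(1))$. So we may define
$$u_j=c_j-\tfrac12\operatorname{Log}\bigl(e^{2c_j}(1-\lambda/v)\bigr)=c_j+o(1).$$
By (1), $f(u_j)=v$ and $f(v)=w$. ∎

### Proof of the Theorem

**Step 1: the unknown.** The function $W(\lambda)=f_\lambda^l(\lambda)$ has a pole at $\lambda_0$. For $l=0$ this is clear. For $l\ge1$ we need only check that $W\not\equiv\infty$ near $\lambda_0$.

Let $D_j$ be the set of $\lambda\in\mathbb C^*$ for which $f^j_\lambda(\lambda)$ is defined and finite. Then $D_j\setminus D_{j+1}$ is the zero set of $1-\exp(-2f_\lambda^j(\lambda))$, and this function is positive for $\lambda>0$. By induction, each $D_j$ is a domain and this zero set is discrete in it, as required.

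Thus $W=\varphi^{-d}$ for some $d\ge1$ and some local coordinate $\varphi$ centered at $\lambda_0$. Choose a branch of $\zeta^{-1/d}$ on each of the two half-planes $|\operatorname{Re}\zeta|>M$, and put $\Lambda(\zeta)=\varphi^{-1}(\zeta^{-1/d})$. For $l=0$ this is just $\Lambda(\zeta)=\zeta$. If $M$ is large, then
$$W(\Lambda(\zeta))=\zeta,\qquad 1/M\le|\Lambda(\zeta)|\le|\zeta|,\qquad \Lambda(\zeta)\to\lambda_0\ \text{ as }\zeta\to\infty .$$

**Step 2: the curve.** For large $t$ we solve
$$\zeta=u_1(\Lambda(\zeta),t).\tag{4}$$
If $m=0$, this reads $\zeta=t$. If $m\ge1$, consider the disc $|\zeta-c_1(t)|\le1$. On it $\operatorname{Re}\zeta<-M$ and $|\Lambda(\zeta)|\le|\zeta|<2r_1(t)$. By Lemma 2, the right side of (4) is holomorphic there and lies within $\frac12$ of $c_1(t)$. By Rouché's theorem, (4) has exactly one solution $\zeta(t)$ in the disc. It is continuous in $t$, because it is unique and a limit of solutions is a solution.

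Put $\lambda(t)=\Lambda(\zeta(t))$. Since $\zeta(t)\to\infty$, we have $\lambda(t)\to\lambda_0$. If $l=0$, then $\lambda(t)=c_1(t)+o(1)$, which is (b).

By (4), the orbit of $\lambda=\lambda(t)$ begins
$$\underbrace{\lambda,\ \dots,\ f^{l-1}(\lambda)}_{l\text{ points, bounded as }t\to\infty},\quad \underbrace{u_1,\ f(u_1),\ \dots,\ u_m,\ f(u_m)}_{2m\text{ points of size }O(\log t)},\quad t .$$
So Lemma 1 applies for all large $t$. The curve $\lambda(t)$ therefore lies in a single component $\Omega$ of period $n$, and $|\rho(\lambda(t))|\le t^{4n}e^{-t}$. A prepole lies in no basin, so $\lambda_0\notin\Omega$. This proves (a).

**Step 3: the kneading data.** If $l=0$, put $\psi(\lambda,\zeta)=\zeta$. If $l\ge1$, then $f^l_{\lambda_0}$ is locally injective at $\lambda_0$. By the implicit function theorem, for $(\lambda,\zeta)$ near $(\lambda_0,\infty)$ the equation $f_\lambda^l(z)=\zeta$ has a unique solution $z=\psi(\lambda,\zeta)$ near $\lambda_0$, and $\psi$ is holomorphic. In both cases the prepole in (c) is $p=\psi(\lambda,\infty)$.

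Fix a large $t$ and let $\lambda=\lambda(t)$. For $s\ge t$ we have $|\lambda|<2r_1(s)$ and $|u_1(\lambda,s)|\ge r_1(t)-1$. So we may define
$$\gamma(s)=\psi(\lambda,u_1(\lambda,s)),\qquad s\ge t.\tag{5}$$
Then $f^{n-1}(\gamma(s))=s\in H$, so $\gamma$ lies in the basin. By (4) and the uniqueness of $\psi$, we have $\gamma(t)=\lambda$. Hence $\gamma$ lies in $A_1$.

As $s\to\infty$ we have $\gamma(s)\to p$. Since $f^{l+2j-2}(\gamma(s))=u_j(\lambda,s)$, Lemma 2 gives the other limits in (2). This proves (c). ∎

## 4. The labels

This section checks that the labels behave as the definitions presume.

**The curve $\gamma$ is well defined.** The basin avoids $0$ and $\infty$. By (1), the preimage of a simply connected domain in $\mathbb C^*$ is the preimage under $e^{-2z}$ of a simply connected plane domain. Its components are therefore simply connected. Exhausting the basin by preimages of a small disc about a periodic point shows that each $A_j$ is simply connected.

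The domains $A_2,\dots,A_n$ contain no singular value, so $f^{n-1}:A_1\to A_0$ is conformal. Also $f^{-1}(A_1)$ is connected, because $A_1$ contains a small loop around $\lambda$. Hence $f^{-1}(A_1)=A_0$, and $A_0$ contains a right half-plane.

**The label is the same throughout $\Omega$.** Move the parameter along a compact path in $\Omega$ that starts at $\lambda(t)$. The orbit of $p$ passes through a nonzero pole, so it can contain neither the pole $0$ nor the attracted point $\lambda$. Hence $p$ and $\psi$ continue along the path.

Compact subsets of the basin stay in the basin under perturbation. So, for all large $s$, both $(f^{n-1}|_{A_1})^{-1}(s)$ and the right side of (5) are defined and continuous along the path. They solve $f^{n-1}(z)=s$ and agree at the start. All roots of this equation are simple, so they agree along the whole path. Thus (2) persists.

**The sign in $h_m=a_m\pm\frac12$.** The Theorem covers any rule for the sign that depends only on the sequence, such as the one in [CK, §6.1]. The rule in [CK, §3.2] takes the sign of $\operatorname{Im}\lambda$. To cover it too, it suffices to show that the two choices of $h_m$ give parameters on the same side of $\mathbb R$, since one of them then obeys the rule.

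For $l\ge1$ this holds because $\lambda_0\notin\mathbb R$: a real orbit cannot reach a nonzero pole.

For $l=0$, start with $h_m=a_m-\frac12$, and add $\pi i\tau$ to $u_m$ and $c_m$, where $0\le\tau\le1$. The construction of $u_{m-1},\dots,u_1$ and the solution of (4) go through uniformly and continuously in $\tau$. For fixed large $t$, this gives a path of parameters joining the two choices. Some $a_j$ is nonzero, so $u_j=f_\lambda^{2j-2}(\lambda)$ is never real on this path. Hence $\lambda$ is never real on it.

## 5. The two stronger readings are false

Nothing in this section is needed for the proof above.

### Not every word is the address of a virtual cycle parameter

We now need the definition of addresses from [CK, §3.1]. Put $p_k=k\pi i$. For $\lambda\notin i\mathbb R$, let $C_k$ be the lift of the imaginary axis through $p_k$:
$$C_k=\{k\pi i-\tfrac12\operatorname{Log}(1-\lambda/w):\ w\in i\mathbb R^*\cup\{\infty\}\}.$$
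It lies in the strip $|\operatorname{Im}z-k\pi|\le\pi/2$, and $\operatorname{Im}z$ is strictly monotone along it. For $\lambda\in i\mathbb R$, the convention of [CK] also places $C_k$ in this strip. The prepole $p_{kj}$ is the preimage of $p_j$ on $C_k$. The prepole $p_{kjq}$ is the preimage of $p_{jq}$ on the lift of $C_j$ through $p_{kj}$.

**Proposition 3.** *No virtual cycle parameter has address $(0,j)$, $j\neq0$. For large $k$, none has address $(2k,k,1)$.*

So the existence of $\lambda_0$ must be a hypothesis in Theorem D, even for words with no zero entry.

*Proof.* If $\lambda=p_{0j}$, then $|\operatorname{Im}\lambda|\le\pi/2$, so $e^{-2\lambda}=1-\lambda/(j\pi i)$ has real part at least $\frac12$. Hence $-2\lambda=\operatorname{Log}(1-\lambda/(j\pi i))$. Since $|\operatorname{Log}u|\le2|u-1|$ for $\operatorname{Re}u\ge\frac12$, we get $|\lambda|\le|\lambda|/\pi$, which is impossible.

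Now suppose $\lambda=x+iy=p_{2k,k,1}$, and put $w=f(\lambda)=p_{k,1}$. By (1), $e^{2x}=|w|/|w-\lambda|$. So $x$ has the same sign as
$$|w|^2-|w-\lambda|^2=x(2\operatorname{Re}w-x)+y(2\operatorname{Im}w-y).\tag{6}$$
If $x=0$, then $e^{-2w}=1-y/\pi$ is real, and (6) gives $y=2\operatorname{Im}w\in\pi\mathbb Z$. Then $\lambda$ is a pole, a contradiction. So $\sigma=\operatorname{sgn}x\ne0$.

By the definition of the address, $y=2k\pi-\theta/2$, where $\theta$ is obtained by continuing the principal value of $\arg(1-\lambda/z)$ along $C_k$ from $k\pi i$ to $w$. As $\operatorname{Im}z$ is monotone, $\arg z$ and $\arg(z-\lambda)$ each change by at most $2\pi$. So $y=2k\pi+O(1)$ as $k\to\infty$.

Thus $|w|$ and $|w-\lambda|$ both exceed $k$. It follows that $e^{2|x|}\le1+|\lambda|/k$, so $x=O(1)$. From $w=k\pi i-\frac12\operatorname{Log}(1-y/\pi+ix/\pi)$ we get
$$\operatorname{Re}w=O(\log k),\qquad 2\operatorname{Im}w=2k\pi-\sigma\pi+o(1).$$

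The strip containing $C_k$ contains neither $0$ nor $\lambda$, so $\theta$ can be computed along the segment $[k\pi i,w]$. There $1-\lambda/z=-1+o(1)$, so $|\theta|=\pi+o(1)$. Therefore $\sigma(2\operatorname{Im}w-y)\le-\pi/2+o(1)$. For large $k$, the quantity (6) then has sign $-\sigma$, a contradiction. ∎

### The limit of the multiplier cannot be unrestricted

**Proposition 4.** *Each component $\Omega$ given by the Theorem with $l=0$ contains a sequence along which $\operatorname{Re}\lambda\to-\infty$ and $|\rho|\to1$.*

*Proof.* By (b), every vertical line far enough to the left meets both $\Omega$ and a component of another period. It therefore meets $\partial\Omega$. By Step 1, there are only countably many virtual cycle parameters. So there are points $\mu\in\partial\Omega$, arbitrarily far to the left, that are not virtual cycle parameters.

Let $\lambda\to\mu$ along a sequence in $\Omega$ for which $\rho$ converges and the points $z_j$ of the cycle converge in $\widehat{\mathbb C}$. By (1),
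$$\rho=\prod_j2z_j(1-z_j/\lambda).$$
Suppose some $z_j\to\infty$. Then no point of the cycle tends to $\mu$, because the $f_\mu$-orbit of $\mu$ never reaches $\infty$. So a factor can tend to $0$ only if its point $z_i$ tends to $0$. In that case $z_{i+1}\sim\mu/(2z_i)$, and the product of the factors at $z_i$ and $z_{i+1}$ tends to $\infty$. Hence $\rho\to\infty$, which is impossible.

So the cycle converges to a cycle of $f_\mu$. If this cycle were attracting, it would persist near $\mu$, and it would have period $n$ by uniqueness of the attracting cycle. Then $\mu$ would lie in $\Omega$. Therefore $|\rho|\to1$, and a diagonal sequence completes the proof. ∎

## References

[ABF1] M. Astorg, A. M. Benini, N. Fagella, *Bifurcation loci of families of finite type meromorphic maps*, arXiv:2107.02663.

[ABF2] M. Astorg, A. M. Benini, N. Fagella, *A universal model for the bifurcations of asymptotic values*, arXiv:2603.15466.

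[B] W. Bergweiler, *Iteration of meromorphic functions*, Bull. Amer. Math. Soc. 29 (1993), 151–188.

[CJK] T. Chen, Y. Jiang, L. Keen, *Transversality at virtual centers*, arXiv:2610.28433.

[CK] T. Chen, L. Keen, *Meromorphic functions with a polar asymptotic value*, arXiv:2206.05622.

[CK0] T. Chen, L. Keen, *Dynamics of generalized Nevanlinna functions*, arXiv:1805.10974.

[DFJ] R. L. Devaney, N. Fagella, X. Jarque, *Hyperbolic components of the complex exponential family*, Fund. Math. 174 (2002), 193–215.

[FK] N. Fagella, L. Keen, *Stable components in the parameter plane of transcendental functions of finite type*, arXiv:1702.06563.

[RS] L. Rempe, D. Schleicher, *Bifurcations in the space of exponential maps*, arXiv:math/0311480.

[S] D. Schleicher, *Attracting dynamics of exponential maps*, Ann. Acad. Sci. Fenn. Math. 28 (2003), 3–34.
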